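\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype,xcolor}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Bx}{Box}
\DeclareMathOperator{\lab}{lab}
\newcommand{\Call}{\mathsf C}
\newcommand{\seed}{\mathbf A}
\newcommand{\ball}{\mathcal B}
\newcommand{\ow}{\mathbin{\triangleright}}
\numberwithin{equation}{section}
\title{Superpolynomial Query Lower Bounds for\\
Locally Realizable Unique Sink Orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
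\maketitle

\begin{abstract}
We show that, for every fixed \(\varepsilon\in(0,1)\), randomized algorithms
need \(n^{\Omega(\log\log n)}\) queries to find the sink of an acyclic unique
sink orientation of the \(n\)-cube, even when every Hamming ball of radius
\(n^{1-\varepsilon}\) is oriented exactly as in some linear program on a
combinatorial cube. The bound remains superpolynomial for a radius of the form
\(n^{1-o(1)}\). Hence no local property of linear programs, such as a list of
forbidden faces or the Holt--Klee condition on all faces of dimension at most
\(n^{1-\varepsilon}\), suffices for polynomial sink finding.
\end{abstract}

\section{Introduction}

Combinatorial abstractions of linear programming isolate the facts on which
an algorithm relies. One of the most studied abstractions keeps only edge
directions. If a polytope is combinatorially a cube and its edges are directed
by a generic linear objective, then there is no directed cycle and every face
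has exactly one sink. An orientation of the \(n\)-cube with these two
properties is an \emph{acyclic unique sink orientation} (AUSO). In the model
of Szab\'o and Welzl \cite{sw}, a query reveals the directions of the edges
at one vertex, and the task is to find the sink.

Balig\'acs, Disser, and Mosis \cite{bdm} recently proved that this task needs
\(n^{\Omega(\log n)}\) randomized queries. They point out that their hard
orientations are not guaranteed to be realizable. Their theorem therefore
shows that the two axioms are too weak, and leaves open whether further
properties of linear programs would repair the abstraction.

There is precedent for such a repair. The Random-Facet algorithm is
superpolynomial on a family of AUSOs due to Matou\v sek \cite{matousek}, but
quadratic on the members that satisfy the Holt--Klee condition
\cite{gaertner}, a connectivity property of all linear programs \cite{hk}.
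Within this family, realizability is decided by the three-dimensional faces
\cite{wg}, and it lowers the deterministic query complexity from \(n\) to
\(O(\log^2n)\) \cite{ww}. The lower-bound adversary of Schurr and Szab\'o
\cite{ss} can also be forced to violate the Holt--Klee condition \cite{bw}.
In view of such evidence, Weber and Widmer \cite{ww} raised the question of
whether the features of realizable orientations can be exploited to find the
sink faster in general.

We settle the polynomial-query version of this question for all \emph{local}
features at once. Sink finding remains superpolynomial even if no ball of
almost linear radius contains any evidence that the orientation does not
come from a linear program.

\subsection{Our results}

An orientation of the \(n\)-cube is \emph{\(k\)-locally realizable} if, for
every Hamming ball of radius \(k\), some linear program on a combinatorial
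\(n\)-cube gives the same direction to every edge incident with the ball. The
program may depend on the ball. Let \(R_k(n)\) be the bounded-error randomized
query complexity of finding the sink of a \(k\)-locally realizable AUSO.
Formal definitions appear in Section~\ref{sec:model}. Logarithms have base two.

\begin{theorem}[Lower bound under local realizability]\label{thm:main}
There are constants \(\gamma>0\) and \(n_0\) such that, for all positive
integers \(n,k\) with \(n/k\ge n_0\),
\[
R_k(n)\ge (n/k)^{\gamma\log\log(n/k)}.
\]
In particular, \(R_k(n)=n^{\Omega(\log\log n)}\) if \(k\le n^{1-\varepsilon}\)
for a fixed \(\varepsilon>0\).
\end{theorem}

The larger radius \(k=\lfloor n^{1-1/\sqrt{\log\log n}}\rfloor\) still gives
\(n^{\Omega(\sqrt{\log\log n})}\) queries. We know of no earlier
superpolynomial lower bound even under the promise that the three-dimensional
faces are realizable.

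\begin{corollary}[No forbidden-face condition suffices]\label{cor:faces}
Fix \(\varepsilon\in(0,1)\). For each \(n\), let \(\mathcal F_n\) be any set
of nonrealizable cube orientations of dimension at most \(n^{1-\varepsilon}\).
Finding the sink of an \(n\)-dimensional AUSO with no face isomorphic to a
member of \(\mathcal F_n\) requires \(n^{\Omega(\log\log n)}\) randomized
queries.
\end{corollary}

These statements concern local conditions only. We do not claim that our
orientations are realizable as a whole, or that their largest faces satisfy
the Holt--Klee condition. Our exponent is also smaller than the one that
\cite{bdm} obtains without the promise.

\subsection{Proof overview}

We describe orientations by decision trees. The proof has two parts: a
criterion under which a tree is locally a linear program, and a hard
distribution of trees that meet the criterion.

\paragraph{Realizing a tree near one vertex.}
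Divide the coordinates into large blocks. Each test of the tree compares the
Hamming weights of some blocks with a threshold, and each leaf directs all
edges of each block toward \(0\) or toward \(1\). Inside a small ball, a
comparison is constant unless the weight is near the threshold. If the tests
visited by the ball have well-spaced thresholds, then every block is read by
at most one of them. We realize the resulting read-once tree by a deformed
cube. A block acts as an amplifier whose gain is exponential in its weight,
and the gains make the correct leaf dominate the reduced costs.

\paragraph{Making the search expensive.}
The hard trees follow the scheme of \cite{bdm}. An instance consists of many
stages, and each stage hides a random key behind an easier instance. The next
stage opens when the vertex matches the key on one group of blocks from a
random partition. That group and all earlier ones are then frozen. Until the
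last stage is passed, every vertex has many outgoing edges, so the whole
instance can in turn hide a key at the next level.

\paragraph{Keeping different branches apart.}
Two branches that read the same block at the same threshold can already
spoil a three-dimensional face. For example, direct coordinates \(1\) and
\(2\) toward \(0\), and direct coordinate \(3\) toward \(0\) exactly when
\(x_1=x_2\). Every path from the source \(111\) to the sink \(000\) uses one
of only two edges, which violates the Holt--Klee condition. The tree has
superpolynomially many branches, but a block has room for fewer than \(n\)
thresholds, so thresholds must be reused.

Our solution makes the branching monotone. All branches share their random
data, a group that meets a frozen block is skipped, and every failed or
skipped group tightens the tests of later stages. Once two nearby vertices
take different branches, one of them stays strictly behind the other. A
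single counter of polynomial range then distinguishes their thresholds at
every level of the recursion. Skipping gives the algorithm some failures for
free, and absorbing this loss limits us to \(\Theta(\log\log n)\) levels.

\subsection{Related work}

\paragraph{Bounds for general orientations.}
G\"artner \cite{gaertner} bounded the expected number of queries of
Random-Facet on AUSOs by \(\exp(2\sqrt n)\), and Hansen and Zwick \cite{hz}
improved the constant in the exponent with a new algorithm. Schurr and
Szab\'o \cite{ss} proved a deterministic \(\Omega(n^2/\log n)\) lower bound.
Batziou, Fearnley, Hollender, and Savani \cite{bfhs} obtained an almost cubic
deterministic bound for unique sink orientations, concurrently with the
superpolynomial bound of \cite{bdm}.

\paragraph{Conditions for realizability.}
The Holt--Klee condition asks for \(m\) internally disjoint directed paths
from source to sink in each \(m\)-dimensional face. It admits doubly
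exponentially many cube orientations, whereas only \(2^{O(n^3)}\) are
realizable \cite{develin,fgks}. Local conditions that hold for special
problems can be decisive: local uniformity, a condition on two-dimensional
faces, gives linear pivoting bounds for K-matrix complementarity problems
\cite{ffgl}. In \cite{bdm,wg,ww}, realizability refers to P-matrix linear
complementarity problems. Every linear program on a cube is realizable in
that sense \cite{fgks}, so our results hold under either meaning.

\paragraph{Techniques taken from earlier work.}
The random keys and partitions, the freezing of a prefix of groups, and the
induction on vertices of small outdegree are due to \cite{bdm}. Our shields
and exposed blocks are versions, with margins, of their Lemma~6 and their
certified edges. Lemma~\ref{lem:auso} extends the hypersink replacement of
\cite{ss} from faces to boxes. The amplifiers are deformed cubes in the
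tradition of \cite{km,az}. Shifting later thresholds according to earlier
outcomes is the idea behind Lebesgue's staggered brick covering
\cite{lebesgue}. The new ingredients are the realization criterion and the
monotone recursion that satisfies it. All proofs are given in full.

\paragraph{Organization.}
Section~\ref{sec:model} fixes definitions. Section~\ref{sec:trees} introduces
the trees and deduces Theorem~\ref{thm:main} from two propositions.
Section~\ref{sec:realize} proves the first. Sections~\ref{sec:construct}
and~\ref{sec:cost} prove the second, and Section~\ref{sec:discussion}
describes what remains open.

\section{Model}\label{sec:model}

\subsection{Orientations and realizability}

The \(n\)-cube has vertex set \(\{0,1\}^n\), with an edge between vertices
that differ in one coordinate. A face is obtained by fixing some coordinates.
A ball of radius \(k\) consists of the vertices within Hamming distance \(k\)
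of a given center.

\begin{definition}[Unique sink orientations]
An orientation of the cube is a \emph{unique sink orientation} if every face
contains exactly one vertex with no outgoing edge in that face. It is an AUSO
if, in addition, it has no directed cycle.
\end{definition}

We use the criterion of Szab\'o and Welzl \cite{sw}: an orientation is a
unique sink orientation if and only if any two distinct vertices differ in a
coordinate whose edge is outgoing at exactly one of them.

\begin{definition}[Local realizability]\label{def:local}
An orientation of the \(n\)-cube is \emph{realizable} if there are a polytope
in \(\mathbb R^n\), a combinatorial equivalence between it and the cube, and
a linear function that strictly increases along every directed edge. An
orientation is \emph{\(k\)-locally realizable} if, for every ball of radius
\(k\), it agrees with some realizable orientation on all edges with an
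endpoint in the ball.
\end{definition}

\subsection{Query complexity}

A query at a vertex returns the directions of its \(n\) edges. Queries may be
adaptive, and other computation is free.

\begin{definition}[Randomized query complexity]
\(R_k(n)\) is the least \(q\) for which some randomized algorithm, making at
most \(q\) queries, outputs the sink with probability at least \(2/3\) on
every \(k\)-locally realizable AUSO of the \(n\)-cube.
\end{definition}

From now on the radius \(k\ge1\) is fixed, and \(\Delta=2k+1\).

\section{Reducing the problem to decision trees}\label{sec:trees}

This section defines a class of decision trees and two properties that make
their orientations locally realizable. It then states that trees with both
properties can be hard, and combines the two statements.

\subsection{Box trees}

Partition the coordinates into \emph{blocks} \(I_1,\ldots,I_d\). A
\emph{group} is a subset of \([d]=\{1,\ldots,d\}\), and a \emph{key} is a
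vector in \(\{0,1\}^d\). For a vertex \(x\), a key \(w\), a group \(D\), and
an integer \(\theta\ge0\), put
\[
h_i(x,w)=|\{e\in I_i:x_e\ne w_i\}|,\qquad
\Bx(w,D,\theta)=\{x:h_i(x,w)\le\theta\text{ for all }i\in D\}.
\]

\begin{definition}[Box tree]
A \emph{box tree} is a finite binary tree in which each node \(p\) has a key
\(\kappa_p\). An internal node, or \emph{test}, also has a threshold
\(\theta_p\), a list of pairwise disjoint and possibly empty groups, a pass
child, and a fail child. If the list has more than one group, the pass child
is a leaf.

A vertex \(x\) \emph{passes} the test \(p\) if
\(x\in\Bx(\kappa_p,D,\theta_p)\) for some group \(D\) in the list, and
otherwise \emph{fails} it. This defines the path of \(x\) from any node to a
leaf. Paths start at the root unless stated otherwise. The \emph{target}
\(T(x)\) is the key of the leaf on the path of \(x\).

A test \emph{marks} the blocks in its groups, and a leaf marks every block.
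The mark that \(p\) puts on block \(i\) is the bit \(\kappa_{p,i}\).
\end{definition}

The intended orientation directs every edge at \(x\) toward the target: for
\(e\in I_i\), the edge in coordinate \(e\) leaves \(x\) exactly when
\(x_e\ne T_i(x)\). A query at \(x\) is thus equivalent to learning \(T(x)\).

\begin{definition}[Coherence]\label{def:coherent}
A test \(p\) is \emph{coherent} if the following holds for each of its groups
\(D\), each \(x\in\Bx(\kappa_p,D,\theta_p+\Delta)\), and each \(i\in D\).
On the path of \(x\) from either child of \(p\), every mark on \(i\) equals
\(\kappa_{p,i}\). A box tree is coherent if all its tests are.
\end{definition}

\begin{definition}[Separation]\label{def:separated}
A box tree is \emph{separated} if
\begin{enumerate}
\item every threshold \(\theta\) is a multiple of \(\Delta\) and satisfies
\(2\theta+2k<\min_i|I_i|\);
\item for every ball of radius \(k\), the tests on the paths of its vertices
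have pairwise distinct thresholds.
\end{enumerate}
\end{definition}

\subsection{Realizable trees and hard trees}

Coherence gives unique sinks and acyclicity. Together with separation, it
also gives a linear program on every ball.

\begin{proposition}[Local realization]\label{prop:realize}
A coherent separated box tree defines a \(k\)-locally realizable AUSO.
\end{proposition}

The second proposition says that the two properties are compatible with a
superpolynomial lower bound, using blocks of only polynomial size.

\begin{proposition}[Hard trees]\label{prop:hard}
Let \(d\) be a power of two that exceeds a suitable absolute constant, and
let \(r\) be the largest integer with \(5^{2r+2}\le\log d\). Suppose that
every block has at least \(d^4k\) coordinates. There is a distribution on
coherent separated box trees under which every deterministic algorithm with
at most \(\lfloor\sqrt d\rfloor^r\) queries has probability at most \(1/3\)
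of querying the sink.
\end{proposition}

\subsection{Deriving the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(d\) be the largest power of two with \(d^5k\le n\), and form \(d\)
blocks of size at least \(d^4k\). By Proposition~\ref{prop:realize}, the
distribution of Proposition~\ref{prop:hard} is supported on \(k\)-locally
realizable AUSOs. Take a randomized algorithm with \(R_k(n)\) queries, and
let it also query its output. For some fixing of its random choices, it
queries the sink with probability at least \(2/3\) under this distribution.
Hence \(R_k(n)\ge\lfloor\sqrt d\rfloor^r\). The theorem follows because
\(d>\frac12(n/k)^{1/5}\) and \(r=\Theta(\log\log d)\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:faces}]
Let \(k=\lfloor n^{1-\varepsilon}\rfloor\). A face of dimension at most \(k\)
lies in a ball of radius \(k\), and faces of realizable orientations are
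realizable. Thus every \(k\)-locally realizable AUSO avoids \(\mathcal F_n\),
and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Realizing the trees}\label{sec:realize}

We prove Proposition~\ref{prop:realize} in three steps. We first check the
AUSO axioms. We then show that on one ball the tree reads each block at most
once, and finally turn such a tree into a linear program.

\subsection{Unique sinks and acyclicity}

\begin{lemma}[Coherent trees]\label{lem:auso}
A coherent box tree defines an AUSO.
\end{lemma}

\begin{proof}
We show by induction on the tree that
\begin{equation}\label{eq:pair}
\text{any two distinct vertices \(x,y\) differ in a block \(i\) with
\(T_i(x)=T_i(y)\).}
\end{equation}
This is clear for a leaf. Otherwise let the root have key \(w\) and threshold
\(\theta\), and let \(T^-\) be the target map of its fail subtree. By
induction, we only need to treat the case in which
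\(x\in\Bx(w,D,\theta)\) for a group \(D\) of the root, while \(y\) fails.

The set \(S=\{i\in D:h_i(y,w)>\theta\}\) is nonempty, and \(x,y\) differ in
every block of \(S\). Let \(S'\) consist of the other blocks in which they
differ. For \(J\subseteq S'\), obtain \(y^J\) from \(y\) by copying the
blocks \(S\cup J\) from \(x\). Then \(y^J\in\Bx(w,D,\theta)\). Define
\[
\Psi(J)=J\mathbin{\triangle}\{i\in S':T^-_i(y^J)\ne T^-_i(y)\}.
\]
If \(J\ne J'\), then \eqref{eq:pair} for \(T^-\) gives
\(i\in J\mathbin{\triangle}J'\) with \(T_i^-(y^J)=T_i^-(y^{J'})\), so
\(\Psi(J)\ne\Psi(J')\). Therefore \(\Psi\) permutes the subsets of \(S'\),
and \(\Psi(J)=\varnothing\) for some \(J\). For this \(J\), the targets
\(T^-(y^J)\) and \(T^-(y)\) differ on all of \(J\). Applying \eqref{eq:pair}
to \(y^J\) and \(y\) thus gives \(i\in S\) with \(T_i^-(y)=T_i^-(y^J)\).
Coherence gives \(T_i^-(y^J)=w_i=T_i(x)\), which proves \eqref{eq:pair}.

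For adjacent vertices, \eqref{eq:pair} says that both endpoints give their
edge the same direction. In general, a coordinate of block \(i\) in which
\(x,y\) differ is outgoing at exactly one of them. The Szab\'o--Welzl
criterion is therefore satisfied.

For acyclicity, consider an edge whose endpoint \(x\) passes the root test
through a group \(D\) and whose endpoint \(y\) fails. Its coordinate lies in
a block \(i\in D\) with \(h_i(y,w)=h_i(x,w)+1\). Since \(T_i(x)=w_i\), the
edge points to \(x\). A directed cycle would thus consist only of passing
vertices or only of failing ones, and induction excludes both.
\end{proof}

\subsection{Restricting a tree to a ball}

Call a box tree \emph{read-once} if each test has exactly one group and the
groups of different tests are disjoint. Call a vertex \(x\)
\emph{consistent} if every mark on a block \(i\) along its path equals
\(T_i(x)\).

\begin{lemma}[Restriction]\label{lem:restrict}
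For a coherent separated box tree and a ball \(\ball\) of radius \(k\), there
is a read-once box tree with the same targets on \(\ball\), in which every
vertex of \(\ball\) is consistent.
\end{lemma}

\begin{proof}
Let \(x^0\) be the center. Replace each maximal subtree not visited by
\(\ball\) with an arbitrary leaf. At each remaining test \(p\), discard every
group that contains a block \(i\) with \(h_i(x^0,\kappa_p)>\theta_p+k\). From
the other groups, delete the blocks with \(h_i(x^0,\kappa_p)\le\theta_p-k\).
No outcome on \(\ball\) changes, and every block that survives at \(p\)
satisfies
\[
\theta_p-k<h_i(x^0,\kappa_p)\le\theta_p+k .
\]

Suppose that \(i\) survives at two tests \(p\ne q\). If
\(\kappa_{p,i}=\kappa_{q,i}\), then \(|\theta_p-\theta_q|<\Delta\), so
\(\theta_p=\theta_q\). If the two bits differ, then
\(|I_i|=h_i(x^0,\kappa_p)+h_i(x^0,\kappa_q)\le\theta_p+\theta_q+2k\). Both
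conclusions contradict separation.

Replace a test that has no group left by its fail subtree. Replace a test
with several groups by a chain of tests with one group each, giving each a
copy of the pass leaf. The result is read-once and has the same targets on
\(\ball\). Finally, if an original group \(D\) of \(p\) was not discarded,
then \(\ball\subseteq\Bx(\kappa_p,D,\theta_p+2k)\). By coherence, every
\(x\in\ball\) whose path contains \(p\) has \(T_i(x)=\kappa_{p,i}\) for all
\(i\in D\). This proves consistency.
\end{proof}

\subsection{The linear program}

We use slightly tilted unit cubes, whose reduced costs solve a simple linear
system. Write \(\mathbf 1_e\) for the \(e\)-th unit vector.

\begin{lemma}[Tilted cubes]\label{lem:cube}
For \(e\in[n]\) and \(b\in\{0,1\}\), let \(a_{e,b}\in\mathbb R^n\) satisfy
\(\|a_{e,b}\|_1\le1/4\). Then
\[
P=\{y\in\mathbb R^n:\langle a_{e,0},y\rangle\le y_e\le
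1+\langle a_{e,1},y\rangle\text{ for all }e\}
\]
is a combinatorial cube, whose vertex \(x\in\{0,1\}^n\) is given by the
equations \(y_e-\langle a_{e,x_e},y\rangle=x_e\). For each
\(g\in\mathbb R^n\), the system
\begin{equation}\label{eq:reduced}
z=g+\sum_{e\in[n]} z_e\,a_{e,x_e}
\end{equation}
has a unique solution. Along the edge at \(x\) in coordinate \(e\), traversed
from side \(0\) to side \(1\), the change in \(\langle g,\cdot\rangle\) has
the sign of \(z_e\).
\end{lemma}

\begin{proof}
The vertex equations and \eqref{eq:reduced} are fixed-point equations of
contractions, in the maximum norm and the \(\ell_1\)-norm respectively. If
\(y\) lies in \(P\) or solves the equations of some \(x\), then
\(\|y\|_\infty\le1+\|y\|_\infty/4\). Hence
\(\langle a_{e,0},y\rangle\le1/3\) and \(1+\langle a_{e,1},y\rangle\ge2/3\).
So each \(x\) gives a point of \(P\) at which exactly its \(n\) constraints
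are tight, and no point of \(P\) makes both constraints of a pair tight. Thus
\(P\) is bounded and has the vertex--facet incidences of the cube.

Equation~\eqref{eq:reduced} says that
\(g=\sum_ez_e(\mathbf 1_e-a_{e,x_e})\). Among the linear functions
\(\mathbf 1_{e'}-a_{e',x_{e'}}\), only the one with \(e'=e\) varies along the
edge. It is larger on side \(1\), because the constraint that is tight at
\(x\) is slack at the other endpoint.
\end{proof}

In the next proof each node receives a signal, which it passes to its two
children with different gains. Every block is driven by the signals of the
nodes that mark it. Since leaves mark all blocks, this creates feedback
between branches, and we keep it small by making all gains small.

\begin{lemma}[Read-once trees]\label{lem:lp}
For every read-once box tree there is a realizable orientation that directs
all edges at each consistent vertex \(x\) toward \(T(x)\).
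\end{lemma}

\begin{proof}
Let the tree have \(m\) nodes, and put \(\eta=1/(10m)\) and
\(\sigma_{q,i}=2\kappa_{q,i}-1\). For a test \(p\), let \(D_p\) be its group
and \(p^+,p^-\) its pass and fail children.

\emph{Gains.}
Given \(W_p\ge3\) and \(\beta_p>0\), put \(Y_p=1+W_p\) and
\[
\alpha_p=\beta_pY_p^{\theta_p+1/2},\qquad
\gamma_{p,i}(x)=\beta_p\bigl(Y_p^{h_i(x,\kappa_p)}-1\bigr),\qquad
\Gamma_p(x)=\sum_{i\in D_p}\gamma_{p,i}(x).
\]
The tree edge to \(p^+\) has gain \(\alpha_p\), and the tree edge to \(p^-\)
has gain \(\Gamma_p(x)\). If \(x\) passes \(p\), then
\(\Gamma_p(x)\le dY_p^{-1/2}\alpha_p\). If it fails, then
\(\Gamma_p(x)\ge\frac12Y_p^{1/2}\alpha_p\). In both cases the edge that \(x\)
takes has gain at least \(\alpha_p\), and the other gain is at most
\(2dY_p^{-1/2}\) times as large.

Choose the parameters from the leaves upward. First take \(W_p\) so large
that
\begin{equation}\label{eq:W}
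2dY_p^{-1/2}\le\eta\prod_q\alpha_q ,
\end{equation}
where \(q\) ranges over the tests strictly below \(p\). Then take \(\beta_p\)
so small that
\begin{equation}\label{eq:beta}
\alpha_p\le\eta,\qquad \max_x\Gamma_p(x)\le\eta,\qquad
nm\beta_pW_p(8W_p)^n\le1/10 .
\end{equation}

\emph{The linear system.}
For \(i\in D_p\), let \(N_i(x)=\{e\in I_i:x_e\ne\kappa_{p,i}\}\). At a vertex
\(x\), consider the following equations in unknowns \(\rho_q\), \(u_i\), and
\(z_e\):
\begin{equation}\label{eq:system}
\begin{gathered}
\rho_{\mathrm{root}}=1,\qquad \rho_{p^+}=\alpha_p\rho_p,\qquad
\rho_{p^-}=\beta_pW_p\sum_{i\in D_p}\sigma_{p,i}\sum_{e\in N_i(x)}z_e,\\
u_i=\sum_{q\text{ marks }i}\sigma_{q,i}\rho_q,\qquad
z_e=u_i+W_p\sum_{e'\in N_i(x),\ e'<e}z_{e'}\quad(e\in I_i,\ i\in D_p).
\end{gathered}
\end{equation}
If no test marks \(i\), the last equation is \(z_e=u_i\). The read-once
property makes these definitions unambiguous.

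Each \(\rho_q\) is a product of pass gains times either \(1\) or some
\(\rho_{p^-}\). Eliminating \(\rho\) and \(u\) therefore leaves a system of
the form \eqref{eq:reduced}, with vectors \(g\) and \(a_{e,b}\) that do not
depend on \(x\). The vector \(a_{e,b}\) vanishes unless \(e\in I_i\),
\(i\in D_p\), and \(b\ne\kappa_{p,i}\) for some \(p\). In that case it is the
sum of two vectors. The first has entry \(W_p\) at each later coordinate of
\(I_i\) and zeros elsewhere. The second has entries of absolute value at most
\(m\beta_pW_p\).

Rescale the unknowns: if \(e\) is the \(j\)-th coordinate of a block in
\(D_p\), replace \(z_e\) by \((8W_p)^{-j}z_e\). Signs are preserved. After
rescaling, the first vector has \(\ell_1\)-norm at most
\(\sum_{s\ge1}W_p(8W_p)^{-s}\le1/7\), and the second has norm at most
\(1/10\) by \eqref{eq:beta}. Their sum has norm less than \(1/4\), so
Lemma~\ref{lem:cube} applies. In particular, \eqref{eq:system} has a unique
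solution, and the signs of its \(z_e\) are the edge directions at \(x\) in
one fixed linear program.

\emph{The signs.}
Fix a consistent vertex \(x\) with leaf \(\lambda\). For \(e\in I_i\) and
\(i\in D_p\), the last equation of \eqref{eq:system} gives
\(z_e=u_iY_p^{s}\), where \(s\) counts the elements of \(N_i(x)\) before
\(e\). So in every block the \(z_e\) have the sign of \(u_i\). Summing the
geometric series also gives
\begin{equation}\label{eq:feedback}
\rho_{p^-}=\Gamma_p(x)\rho_p+\sum_{i\in D_p}\gamma_{p,i}(x)\sigma_{p,i}v_i,
\qquad\text{where }v_i=\sum_{q\text{ a leaf}}\sigma_{q,i}\rho_q .
\end{equation}

Let \(\rho^0_q\ge0\) be the product of the gains from the root to \(q\), and
put \(\rho^*=\rho^0_\lambda>0\). Suppose that \(q\) is off the path of \(x\),
and let \(p\) be its last ancestor on that path. All gains are at most one,
and each later test \(p'\) on the path contributes at least \(\alpha_{p'}\)
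to \(\rho^*\). Hence \eqref{eq:W} gives \(\rho_q^0\le\eta\rho^*\).

Put \(X=\max_q|\rho_q-\rho_q^0|\). Then \(|v_i|\le2\rho^*+mX\). Comparing the
equations for \(\rho_{p^+}\) and \eqref{eq:feedback} with the definition of
\(\rho^0\) yields
\[
X\le\eta X+\eta(2\rho^*+mX).
\]
Since \(\eta(m+1)\le1/5\), we get \(X\le\frac52\eta\rho^*\). By consistency,
each node \(q\) on the path that marks \(i\) has
\(\sigma_{q,i}=\sigma_{\lambda,i}\). Consequently
\[
\sigma_{\lambda,i}u_i\ge\rho^*-m\eta\rho^*-mX
\ge\Bigl(1-\frac1{10}-\frac14\Bigr)\rho^*>0 .
\]
Every edge at \(x\) therefore points toward \(\kappa_\lambda=T(x)\). A small
perturbation of the objective removes ties on the other edges and preserves
these strict inequalities.
\end{proof}

Lemmas~\ref{lem:auso}, \ref{lem:restrict}, and~\ref{lem:lp} together prove
Proposition~\ref{prop:realize}.

\section{Constructing the hard trees}\label{sec:construct}

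We now define the distribution in Proposition~\ref{prop:hard} and show that
every tree in its support is coherent and separated. The query lower bound is
proved in the next section. Throughout, \(d\) and \(r\) are as in the
proposition, and \(d\) is sufficiently large.

\subsection{Parameters, seeds, and labels}

The recursion has levels \(0,\ldots,r\), and each positive level has
\(M=\lfloor\sqrt d\rfloor\) stages. For \(0\le\ell\le r+1\), put
\[
L_\ell=2^{5^{r+\ell}},\qquad f_\ell=d/L_\ell^2 .
\]
Here \(L_\ell\) is the size of a group at level \(\ell\), and \(f_\ell\) is a
budget for frozen blocks. The choice of \(r\) gives
\begin{equation}\label{eq:L}
L_{\ell+1}=L_\ell^5,\qquad L_0>2^{\sqrt{\log d}/25},\qquad L_r\le d^{1/25}.
\end{equation}

A \emph{seed} of level \(0\) is a uniformly random key. A seed \(\seed\) of
level \(\ell\ge1\) has, for each stage \(t\in[M]\), three components: a seed
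\(\seed_t\) of level \(\ell-1\), a uniformly random key \(w_t\), and a
uniformly random ordered partition \(D_{t,1},\ldots,D_{t,d/L_\ell}\) of
\([d]\) into groups of size \(L_\ell\). All these choices are independent.

Thresholds are computed from node labels. A \emph{label} is a tuple
\((a,t,c,j,\omega)\) of integers \(0\le a\le r\), \(1\le t\le M+1\),
\(0\le c\le2d\), \(0\le j\le d+2\), and a word \(\omega\) over \(\{0,1,2\}\)
of length at most \(r\). We omit \(\omega\) when it is empty. There are at
most \(N=d^3\) labels. Order them lexicographically, and let \(\iota\) be an
increasing injection from the labels to \([N]\). Put
\(\tau_\ell=2N(r-\ell)\Delta\). For \(1\le\ell\le r\) and a label \(s\),
define
\begin{equation}\label{eq:thresholds}
\theta^{\mathrm{lo}}_\ell(s)=\tau_\ell+(N+1-\iota(s))\Delta,\qquad
\theta^{\mathrm{hi}}_\ell(s)=\tau_\ell+(N+\iota(s))\Delta .
\end{equation}
These are multiples of \(\Delta\). Low thresholds strictly decrease with the
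label, high thresholds strictly increase with it, and
\begin{equation}\label{eq:ranges}
\tau_\ell<\theta^{\mathrm{lo}}_\ell(s)<\theta^{\mathrm{hi}}_\ell(s')
\le\tau_{\ell-1}\qquad\text{for all labels }s,s'.
\end{equation}

\subsection{Shielding an inner tree}

To place a test with key \(w\) in front of an existing tree, coherence
requires that tree to agree with \(w\) near the boxes of the test. The
following operation arranges this. It changes the target only at vertices
that match \(w\) on all blocks of some group where their path does not
contradict \(w\).

Let \(\mathsf A\) be a labelled box tree, \(w\) a key, \(\mathcal D\) a list
of disjoint groups, and \(\ell\ge1\). For a node \(p\) of \(\mathsf A\), let
\(Z_p\) be the set of blocks \(i\) that \(p\) or one of its ancestors marks
with \(1-w_i\). Define a key \(w^p\) as follows. If some strict ancestor of
\(p\) marks \(i\), then \(w^p_i\) is the mark of the last such ancestor.
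Otherwise \(w_i^p=w_i\).

The \emph{shielding of \(\mathsf A\) by \((w,\mathcal D)\) at level \(\ell\)}
inserts a new test, the \emph{shield} of \(p\), directly in front of every
node \(p\), including the root and the leaves. The shield has
\[
\text{key }w,\qquad
\text{groups }(D\setminus Z_p)_{D\in\mathcal D},\qquad
\text{threshold }\theta^{\mathrm{hi}}_\ell(\lab(p)),
\]
where \(\lab(p)\) is the label of \(p\) in \(\mathsf A\). Its fail child is
\(p\), and its pass child is a new leaf with key \(w^p\). The shield, the new
leaf, and \(p\) are then labelled by appending \(0\), \(1\), and \(2\),
respectively, to the word in \(\lab(p)\). Existing thresholds do not change.

\subsection{The recursion}

Let \(\varphi\) assign bits to a set \(F\subseteq[d]\) of \emph{frozen}
blocks. Write \(\varphi\ow w\) for the key that equals \(\varphi\) on \(F\)
and \(w\) elsewhere. We define a tree \(\Call_\ell(\seed,t,\varphi,c)\),
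called a \emph{call} of level \(\ell\) and stage \(t\). The integer
\(c\ge|F|\) is its \emph{counter}.

If \(\ell=0\), the call is a leaf with key \(\varphi\ow\seed\). If
\(\ell\ge1\) and either \(t=M+1\) or \(c>f_\ell\), it is a leaf with key
\(\varphi\ow\mathbf 0\). In both cases the label is \((r-\ell,t,c,0)\).
Otherwise put \(w=\varphi\ow w_t\), and let \(\mathcal D\) be the list of all
groups \(D_{t,j}\setminus F\). The call then has three parts, joined in order
along fail edges.
\begin{enumerate}
\item \emph{Gates.} For each \(j\) with \(D_{t,j}\cap F=\varnothing\), in
increasing order, there is a test with key \(w\), the single group
\(D_{t,j}\), label \(s=(r-\ell,t,c,j)\), and threshold
\(\theta_\ell^{\mathrm{lo}}(s)\). Its pass subtree is
\[
\Call_\ell\bigl(\seed,\ t+1,\ w|_{F\cup D_{t,1}\cup\cdots\cup D_{t,j}},\
c+jL_\ell\bigr).
\]
Thus skipped groups are also frozen and counted.
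\item \emph{Buffer.} There is one test with key \(w\), groups \(\mathcal D\),
label \(s=(r-\ell,t,c,d+1)\), and threshold \(\theta_\ell^{\mathrm{hi}}(s)\).
Its pass child is a leaf with key \(w\) and label \((r-\ell,t,c,d+2)\).
\item \emph{Inner tree.} The fail subtree of the buffer is the shielding of
\(\Call_{\ell-1}(\seed_t,1,\varphi,c)\) by \((w,\mathcal D)\) at level
\(\ell\).
\end{enumerate}
The hard tree is \(\Call_r(\seed,1,\varnothing,0)\) for a random seed
\(\seed\) of level \(r\).

Three facts follow directly by induction. First, \(|F|\le c\le2d\) in every
call. Second, no test in a call marks a block of \(F\), and every leaf key in
it extends \(\varphi\). Third, labels strictly increase along paths. For the
last fact, note that within a call the first entry of a label determines the
length of its word, so appending letters preserves strict inequalities.

\subsection{Coherence}

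\begin{lemma}[Coherence of the calls]\label{lem:coherent}
Every call is a coherent box tree.
\end{lemma}

\begin{proof}
We use induction. Consider a call that is not a leaf, and let \(\mathsf A\)
be its inner tree before shielding. The pass subtrees of the gates and
\(\mathsf A\) are coherent by induction. Four kinds of tests remain.

\emph{A test \(p\) of \(\mathsf A\).}
Take \(D,x,i\) as in Definition~\ref{def:coherent}, and put
\(b=\kappa_{p,i}\). The new path of \(x\) from a child of \(p\) consists of
an initial part of the old path, some shields, and possibly the leaf of a
shield. The old nodes can mark \(i\) only with \(b\). The shield of a
descendant \(q\) of \(p\) marks \(i\) only if \(i\notin Z_q\), which forces
\(w_i=b\). The bit \(w_i^q\) is copied from \(p\) or from a node of the old
path, so it also equals \(b\).

\emph{The shield of a node \(p\).}
Let \(\theta\) be its threshold, let
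\(x\in\Bx(w,D\setminus Z_p,\theta+\Delta)\), and let
\(i\in D\setminus Z_p\). Then \(w_i^p=w_i\), and \(p\) can mark \(i\) only
with \(w_i\). If \(p\) is a test, the path of \(x\) from \(p\) continues to
the shield of a child \(q\). Its threshold is at least \(\theta+\Delta\),
since \(\lab(q)>\lab(p)\), and \(D\setminus Z_q\subseteq D\setminus Z_p\). So
\(x\) passes it. That shield has key \(w\), and its leaf has \(w_i^q=w_i\)
because \(i\notin Z_p\).

\emph{The buffer.}
Its pass leaf has key \(w\). Its fail child is the shield of the root of
\(\mathsf A\), which has a strictly larger threshold and groups contained in
those of the buffer. Each relevant \(x\) passes this shield. The shield and
its leaf both have key \(w\).

\emph{Gate \(j\).}
In its pass subtree the blocks of \(D_{t,j}\) are frozen to \(w\). On the
fail side, the later gates do not mark these blocks, and their pass subtrees
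also freeze them to \(w\). If a relevant \(x\) fails all later gates, it
passes the buffer by \eqref{eq:ranges}. The buffer and its leaf have key
\(w\).
\end{proof}

\subsection{Separation}

A label records the counter of a call but not the route that led to it. The
next lemma shows that, within one ball, the counter determines the route.

\begin{lemma}[Separation of the hard tree]\label{lem:separated}
For every seed, \(\Call_r(\seed,1,\varnothing,0)\) is separated.
\end{lemma}

\begin{proof}
All thresholds are multiples of \(\Delta\) and at most \(\tau_0\). Moreover,
\begin{equation}\label{eq:room}
2\tau_0+2k\le(12rd^3+2)k<d^4k .
\end{equation}
This gives the first condition of Definition~\ref{def:separated}. For the
second, fix a ball \(\ball\) of radius \(k\). The \emph{skeleton} is the tree
produced by the same recursion with all shielding omitted. A call or node of
the skeleton is \emph{visited} if the path of some vertex of \(\ball\)
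reaches it.

\emph{Visited calls are ordered.}
We claim that the visited calls of any one level \(\ell\) and stage \(t\) use
the same seed, and that any two distinct ones can be named so that their
counters and frozen sets satisfy
\begin{equation}\label{eq:order}
c<c',\qquad F\subseteq F'.
\end{equation}
We use induction on decreasing \(\ell\) and increasing \(t\). There is only
one call of level \(r\) and stage \(1\).

Suppose that \(x,x'\in\ball\) enter distinct calls of stage \(t+1\) through
gates \(j,j'\). If they come from the same call, we may assume \(j<j'\), and
\eqref{eq:order} follows. Otherwise name them so that their calls of stage
\(t\) satisfy \eqref{eq:order}. The group \(D_{t,j'}\) avoids \(F'\) and
hence \(F\), so gate \(j'\) is present in the call of \(x\) too. Both copies
of the gate use the bits of \(w_t\) on this group. Since \(c<c'\), the
threshold of the copy in the call of \(x\) is larger by at least \(\Delta\).
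The distance from \(x\) to \(x'\) is at most \(2k\), so \(x\) lies in the box
of that copy. Therefore \(j\le j'\), and the new counters and frozen sets
satisfy \eqref{eq:order}.

Next suppose that \(x'\in\ball\) fails the buffer of a call of level \(\ell\)
and stage \(t\), with frozen set \(F'\). If some \(x\in\ball\) passed a gate
\(j\) in any call of this level and stage, then by \eqref{eq:ranges} the
vertex \(x'\) would pass its buffer through the group
\(D_{t,j}\setminus F'\). Thus \(t\) is the last visited stage of level
\(\ell\). All visited calls of level \(\ell-1\) and stage \(1\) therefore
come from this one stage and use the seed \(\seed_t\). Distinct ones have
distinct parent calls, from which they inherit \eqref{eq:order}. This proves
the claim.

\emph{Thresholds identify tests.}
By the claim, a visited call is determined by its level, stage, and counter.
Hence the visited skeleton nodes have distinct labels.

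Each node of the full tree is specified by the skeleton node from which it
was derived and by its word. If a vertex reaches it, the same vertex reaches
that skeleton node in the skeleton. By \eqref{eq:thresholds} and
\eqref{eq:ranges}, the threshold of a test determines the level \(\ell\) at
which it was created, whether the threshold is low or high, and the label
from which it was computed. Low thresholds belong to gates. A high threshold
belongs to a buffer if the first entry of the label is \(r-\ell\), and to a
shield otherwise. So the threshold determines the label of the skeleton node
and the word of the test at its creation. All letters appended later are
\(2\). Two tests on paths from \(\ball\) with the same threshold therefore
coincide.
\end{proof}

\section{The cost of the search}\label{sec:cost}

It remains to prove the query bound in Proposition~\ref{prop:hard}. We show
that at level \(\ell\) it takes more than \(M^\ell\) queries to find a vertex
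with few robustly outgoing blocks. An inner seed is used with many frozen
sets and counters, so we let the algorithm choose these as well.

\subsection{Exposed blocks}

An \emph{\(\ell\)-query} is a triple \((x,\varphi,c)\), where the domain
\(F\) of \(\varphi\) satisfies \(|F|\le c\le f_{\ell+1}\). For a seed
\(\seed\) of level \(\ell\), the answer is the target \(T(x)\) in
\(\Call_\ell(\seed,1,\varphi,c)\). A block \(i\) is \emph{exposed} for this
query if
\[
i\notin F,\qquad
\text{every mark on \(i\) along the path of \(x\) equals }T_i(x),\qquad
h_i(x,T(x))>\tau_\ell .
\]
The query \emph{wins} if it has fewer than \(\mu_\ell=d/L_\ell^4\) exposed
blocks. By \eqref{eq:L}, \(\mu_\ell\ge d^{21/25}\ge M\).

A failed gate will supply an exposed block, but a skipped group need not. We
therefore need most early groups to be disjoint, whichever route is taken.
Fix \(1\le\ell\le r\), and write \(L=L_\ell\) and \(B=d/(2L^3)\). Given
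nonnegative integers \(j_1,\ldots,j_M\) with sum \(B\), list the groups
\(D_{t,j}\) with \(j\le j_t\) in lexicographic order. A listed group is
\emph{fresh} if it is disjoint from all earlier listed groups. The seed is
\emph{good} if each such list has at least \(B/2\) fresh groups.

\begin{lemma}[Good seeds]\label{lem:good}
A random seed of level \(\ell\) is good with probability at least
\(1-2^{-B}\).
\end{lemma}

\begin{proof}
Fix \(j_1,\ldots,j_M\) and reveal the groups in order. The next group is a
uniform \(L\)-subset of a set of at least \(d/2\) blocks, and the earlier
groups cover at most \(BL\) blocks. So it fails to be fresh with conditional
probability at most \(2BL^2/d=1/L\). The probability that at least \(B/2\)
groups fail to be fresh is thus at most \(2^BL^{-B/2}\). There are at most
\(2^{B+M}\le4^B\) lists, and \(8^BL^{-B/2}\le2^{-B}\) for \(L\ge256\).
\end{proof}

\begin{lemma}[Early queries do not win]\label{lem:exposed}
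For a good seed of level \(\ell\), the path of every winning \(\ell\)-query
passes a gate of level \(\ell\) and stage \(M\).
\end{lemma}

\begin{proof}
Consider a query \((x,\varphi_0,c_0)\), with frozen set \(F_0\), that passes
no such gate. Follow its path through the stages of level \(\ell\). When it
passes gate \(j\) of stage \(t\), list \(D_{t,1},\ldots,D_{t,j}\). If it
reaches the buffer of a stage, list all groups of that stage.

At least \(B\) groups are listed. This is clear if a buffer is reached, since
\(d/L\ge B\). Otherwise the path ends because its counter exceeds \(f_\ell\),
and then more than \((f_\ell-f_{\ell+1})/L\ge B\) groups are listed.

Among the first \(B\) listed groups, at least \(B/2\) are fresh. They are
pairwise disjoint, so at most \(f_{\ell+1}\) of them meet \(F_0\). Each of
the others avoids the frozen set of its call and therefore has a gate on the
path. At most \(M\) of these gates are passed. The number that fail is at
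least
\[
\frac B2-f_{\ell+1}-M\ge\frac d{4L^3}-\frac{2d}{L^4}\ge\mu_\ell .
\]

Let \(D\) be the group of one such failed gate, and let \(w\) be its key. We
show that \(D\) contains an exposed block. No other gate of this or an
earlier stage on the path marks a block of \(D\). There are three cases.
\begin{itemize}
\item A later gate of the same stage is passed. Then \(D\) is frozen to
\(w\) for the rest of the path. A block that witnesses the failure of the
gate is exposed.
\item The path ends at the leaf of the buffer or of the first shield after
it. All nodes from the buffer onward then have key \(w\), and the same
witness is exposed.
\item At least one shield of level \(\ell\) is failed. Let the last one be
the shield of \(p\). Its failure gives \(i\in D\setminus Z_p\) with
\(h_i(x,w)>\tau_\ell\). The buffer, these shields, and the inner nodes up to
\(p\) mark \(i\) only with \(w_i\). Either \(p\) is a leaf, or the path
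passes the shield of a child \(q\) of \(p\) and ends with \(w^q_i=w_i\). In
both cases \(i\) is exposed.
\end{itemize}
The query thus has at least \(\mu_\ell\) exposed blocks.
\end{proof}

\subsection{Paying for every stage}

An inner query with many exposed blocks fails all tests of the current
stage, except with small probability, and so reveals nothing about its key.
Each stage therefore costs as many queries as the whole level below. Put
\[
\delta=2d\exp(-L_0/4).
\]
By \eqref{eq:L}, each of \(2^{-B}\), \(\exp(-d/32)\), and
\(\exp(-\mu_\ell/16)\) is at most \(\delta/2\), at every level.

\begin{lemma}[Multiplying the query cost]\label{lem:cost}
Let \(0\le\ell\le r\). For a random seed of level \(\ell\), a deterministic
algorithm that makes at most \(M^\ell\) adaptive \(\ell\)-queries makes a
winning query with probability at most \(\pi_\ell=(2\ell+1)M^\ell\delta\).
\end{lemma}

\begin{proof}
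At level \(0\) there is one query, which is independent of the random key. At
least \(d/2\) blocks are not frozen. By \eqref{eq:room}, each of them is
exposed with probability at least \(1/2\), independently. Since
\(\mu_0\le d/8\), the Chernoff bound limits the winning probability to
\(\exp(-d/32)\le\pi_0\).

Now let \(\ell\ge1\) and \(q=M^{\ell-1}\). Put \(\nu_1=1\). For \(t\in[M]\),
let \(\nu_{t+1}\) be the index of the first query that passes a gate of level
\(\ell\) and stage \(t\), or \(\infty\) if there is none. We claim that
\begin{equation}\label{eq:stage}
\Pr[\nu_t<\infty\text{ and }\nu_{t+1}<\nu_t+q]\le\pi_{\ell-1}+q\delta .
\end{equation}

\emph{A simulation that ignores the key.}
Condition on the components of the seed for the stages before \(t\). They
determine \(\nu_t\) and all answers before that query. For any query, they
also determine whether it reaches a call of level \(\ell\) and stage \(t\)
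that is not a leaf. They determine the assignment \(\varphi\) and counter
\(c\) of that call if it does, and the answer if it does not.

Assume \(\nu_t<\infty\), and simulate the queries with indices
\(\nu_t,\ldots,\nu_t+q-1\), stopping if the algorithm stops or is undefined.
When the vertex \(x\) of a query reaches such a call, return the answer to
the \((\ell-1)\)-query \((x,\varphi,c)\) for the seed \(\seed_t\). This inner
query is legal because \(|F|\le c\le f_\ell\). By induction, some inner query
wins with probability at most \(\pi_{\ell-1}\). The simulation depends only
on \(\seed_t\), so it is independent of \(w_t\) and of the partition of stage
\(t\).

\emph{The simulation is usually exact.}
Fix \(\seed_t\) such that no inner query wins, and consider one inner query
with answer \(T(x)\). Let \(E\) be the set of its exposed blocks \(i\) with
\(w_{t,i}=T_i(x)\). By the Chernoff bound, \(|E|\ge\mu_{\ell-1}/4\) except
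with probability \(\exp(-\mu_{\ell-1}/16)\le\delta/2\). Given this, the
probability that some group \(D_{t,j}\) misses \(E\) is at most
\[
d\exp\Bigl(-\frac{\mu_{\ell-1}L_\ell}{4d}\Bigr)
=d\exp(-L_{\ell-1}/4)\le\frac\delta2 .
\]

Suppose that every group meets \(E\), and put \(w=\varphi\ow w_t\). A block
\(i\in E\) lies outside \(F\), and outside \(Z_p\) for every node \(p\) on
the inner path. It also satisfies \(h_i(x,w)>\tau_{\ell-1}\). By
\eqref{eq:ranges}, the vertex \(x\) therefore fails every gate of the call,
its buffer, and every shield of level \(\ell\) on its path. The true answer
is then the inner answer. So, except with probability \(q\delta\), the real
execution agrees with the simulation and none of these \(q\) queries passes a
gate of stage \(t\). This proves \eqref{eq:stage}.

\emph{Adding up the stages.}
If none of the \(M\) events in \eqref{eq:stage} occurs, then
\(\nu_{M+1}\ge1+Mq>M^\ell\). If the seed is also good, no query wins, by
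Lemma~\ref{lem:exposed}. With Lemma~\ref{lem:good}, the winning probability
is at most
\[
\delta+M(\pi_{\ell-1}+q\delta)\le\pi_\ell .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
The tree \(\Call_r(\seed,1,\varnothing,0)\) is coherent and separated by
Lemmas~\ref{lem:coherent} and~\ref{lem:separated}. An ordinary query at \(x\)
is the \(r\)-query \((x,\varnothing,0)\). At the sink, \(h_i(x,T(x))=0\) for
every \(i\), so no block is exposed and the query wins. By
Lemma~\ref{lem:cost}, an algorithm with \(M^r\) queries therefore queries the
sink with probability at most
\[
(2r+1)M^r\cdot2d\exp(-L_0/4)\le\exp\bigl(O(\log^2d)-L_0/4\bigr).
\]
By \eqref{eq:L}, this tends to zero as \(d\) grows.
\end{proof}

\section{Discussion}\label{sec:discussion}

A polynomial bound for a sink-finding algorithm, or for a pivot rule that
sees only edge directions, cannot follow from acyclicity, unique sinks, and
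facts about linear programs that can be checked within distance
\(n^{1-\varepsilon}\) of a vertex. Any such bound for realizable cubes must
use a property that relates distant parts of the cube.

Two questions remain. The first is whether the exponent \(\log\log n\) can be
raised to the \(\log n\) known for general AUSOs. Our loss comes from
skipping every group that meets a frozen block. This rule gives the order
\eqref{eq:order}, but it forces the group size to grow by a power at each
level. The second is whether sink finding stays superpolynomial under the
Holt--Klee condition on all faces, or for oriented matroid programs. These
conditions are not local, and our theorem does not cover them.

\end{document}
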